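\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Ad}{\operatorname{Ad}}
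\newcommand{\hb}[1]{\langle #1\rangle}

\begin{document}

\title{Divergent diagonal geodesics on submanifolds of products of hyperbolic spaces, and commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we consider the diagonal geodesic flow on a product of non-compact finite volume hyperbolic manifolds of dimension $n$, with the endpoints of the geodesics constrained to lie on a connected smooth submanifold that submerses onto each boundary sphere. We prove that the divergent trajectories have Hausdorff codimension exactly $\frac{n-1}{2}$ on every such submanifold, unless all its coordinates are related by commensurations of the lattices. In the latter case only the obvious divergent trajectories exist. No arithmeticity, curvature or Diophantine condition is needed. In particular, two non-uniform lattices of $\HH^n$ are commensurable if and only if the geodesic rays from a point that diverge in the product of the two quotients form a set of dimension less than $\frac{n-1}{2}$. The dimension formulas of Cheung and of Yang correspond to the case where there is no constraint.
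\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cheung}, Cheung measured the set of geodesics that leave every compact subset of a product of modular surfaces. On a single cusped hyperbolic manifold, a ray diverges only if it ends at a cusp. In a product the factors can take turns in their cusps, and this creates many more divergent trajectories.

To be precise, let $\Gamma_1,\dots,\Gamma_k$ be non-cocompact lattices in $\mathrm{Isom}(\HH^n)$, where $n,k\geq 2$, and let $V_i=\Gamma_i\backslash\HH^n$. Let $\fB_k\subset(\partial\HH^n)^k$ be the set of $(\xi_1,\dots,\xi_k)$ for which
$$(\Gamma_1c_1(t),\dots,\Gamma_kc_k(t))\to\infty\quad\text{in }V_1\times\dots\times V_k\quad\text{as }t\to+\infty,$$
where $c_i$ is a unit speed ray ending at $\xi_i$. The choice of the rays does not matter. Cheung proved that $\fB_k$ has Hausdorff codimension $\frac12$ when all the lattices are $\mathrm{PSL}(2,\Z)$. Yang \cite{Yang} proved that the codimension is $\frac{n-1}{2}$ in general.

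Both proofs depend on the freedom to choose one endpoint first and then adapt another one to it. It is natural to ask what remains when the endpoints are tied together. For example, one may project one and the same ray to $V_1$ and to $V_2$. There is an obvious obstruction. Call an isometry $g$ a \emph{commensuration} from $\Gamma_1$ to $\Gamma_2$ if $g\Gamma_1g^{-1}\cap\Gamma_2$ has finite index in both $g\Gamma_1g^{-1}$ and $\Gamma_2$. The rays towards $\xi$ and $g\xi$ then visit the cusps at the same times, so they cannot take turns. We prove that this is the only obstruction, and that in its absence the full codimension formula is inherited.

\begin{theorem}\label{main}
Let $S$ be a connected manifold of dimension $d$, and let $\phi_1,\dots,\phi_k:S\to\partial\HH^n$ be submersions, of class $C^1$ if $n\geq3$ and of class $C^3$ if $n=2$. Put
$$\fB(S)=\{z\in S:(\phi_1(z),\dots,\phi_k(z))\in\fB_k\}.$$
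\begin{enumerate}
\item Suppose that for every $i$ there is a commensuration $g_i$ from $\Gamma_1$ to $\Gamma_i$ with $\phi_i=g_i\circ\phi_1$. Then $\fB(S)$ is the preimage under $\phi_1$ of the set of cusps of $\Gamma_1$, and has dimension $d-(n-1)$.
\item In every other case, the Hausdorff and packing dimensions of $\fB(S)$ are
$$\dim_H\fB(S)=\dim_P\fB(S)=d-\frac{n-1}{2}.$$
\end{enumerate}
\end{theorem}

The theorems of Cheung and Yang are the case $S=(\partial\HH^n)^k$. The opposite extreme, where $S$ is the diagonal, gives a criterion for commensurability.

\begin{corollary}\label{comm}
The set $\{\xi\in\partial\HH^n:(\xi,\xi)\in\fB_2\}$ is countable if $\Gamma_1\cap\Gamma_2$ has finite index in $\Gamma_1$ and $\Gamma_2$. Otherwise it has Hausdorff dimension $\frac{n-1}{2}$.
\end{corollary}

The divergent geodesics of the two factors taken separately cannot detect commensurability: Long and Reid \cite{LR} found non-arithmetic lattices with the same cusps as $\mathrm{PSL}(2,\Z)$. For the modular group itself, the commensurations are the elements of $\mathrm{PGL}(2,\Q)$. Dani's correspondence (see \cite[Lemma 2.1]{AGMS}) then gives the following.

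\begin{corollary}\label{dio}
Let $\phi$ be a $C^3$ function with non-vanishing derivative on an open interval. Consider the set of $x$ in the interval such that, for every $\epsilon>0$ and all large $Q$, there is an integer $1\leq q\leq Q$ with
$$\min\{\operatorname{dist}(qx,\Z),\operatorname{dist}(q\phi(x),\Z)\}<\epsilon/Q.$$
If $\phi$ is the restriction of an element of $\mathrm{PGL}(2,\Q)$, this set consists of the rationals in the interval. Otherwise it has Hausdorff dimension $\frac12$.
\end{corollary}

This applies to $x^2$ and $e^x$, and to $x+\alpha$ and $\alpha x$ for every irrational $\alpha$, including Liouville numbers. The map equal to $x$ for $x\leq0$ and to $x/(1+x)$ for $x\geq0$ shows that $C^1$ regularity is not enough when $n=2$.

The dimension of the set of all divergent trajectories is now known for many flows. We mention singular matrices \cite{KKLM,DFSU}, weighted singular vectors \cite{YZ}, and products of spaces of lattices \cite{AGMS}. Less is known on a prescribed submanifold. Equidistribution results for curves in products were proved in \cite{Yang2,Shin}. The closest earlier work is that of Khalil \cite{Khalil}. For curves in products of rank one spaces, he showed that the points that diverge \emph{on average} have dimension at most $\frac12$, with equality when one factor is a cusped surface. His lower bound comes from that single factor. It holds in the commensurable case as well, and so it says nothing about divergence. We know of no earlier lower bound for the dimension of $\fB_2$ on a given graph, and the lower bound is the new part of Theorem \ref{main}.

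It is instructive to compare with translation surfaces. There the non-ergodic directions have dimension $\frac12$ on almost every surface of genus at least two \cite{GF}. For individual slit tori, however, the dimension is $0$ or $\frac12$ according to a Diophantine condition \cite{CHM}. No such condition appears in Theorem \ref{main}.

The basic idea of the lower bound is as follows. As in \cite{Cheung,Yang}, we build a tree of interlacing cusp excursions. An excursion is a visit to a horoball. A trajectory diverges if it runs through a chain of horoballs, belonging alternately to $\Gamma_1$ and $\Gamma_2$, in which consecutive members overlap more and more deeply. It is not hard to keep the overlaps at a fixed level with the right amount of branching. The difficulty is to raise the level, since no free coordinate is available. This takes three new ingredients.

First, if $\phi_2\circ\phi_1^{-1}$ is not conformal, its distortion can be used to multiply the overlap by a definite factor at each step. Second, in the conformal case the configurations from which the overlap cannot be raised above a given level form a finite set. A typical branch of the tree leaves any small neighborhood of this set, unless the relative position of the lattices is exactly one of these configurations. Third, and this is the main point, a fixed pair of lattices cannot be trapped in this way at arbitrarily high levels (Theorem \ref{finite}). We show that otherwise both lattices would be defined over $\Q$, and we reach a contradiction at a $p$-adic place. The view of commensurability as a matching of two horoball packings goes back to Schwartz \cite{Schwartz}.

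The following question is left open.

\begin{problem}
Find $\dim_H\fB(S)$ when the maps $\phi_i$ are not submersions, for instance when $S$ is a curve and $n\geq3$.
\end{problem}

The article is organized as follows:
\begin{itemize}
\item In the second section we recall the facts that we use, and reduce the lower bound to graphs.
\item In the third section we study overlaps of horoballs and relate them to divergence.
\item In the fourth section we prove the finiteness theorem for trapped configurations.
\item In the fifth section we prove the lower bound and then the upper bound.
\end{itemize}

\begin{notation}
We put $m=n-1$. The open Euclidean ball of radius $r$ about $x$ is $D(x,r)$. The symbols $\ll$ and $\asymp$ indicate inequalities up to positive constants, which may depend on the data fixed at that point of the argument.
\end{notation}

\section{Preliminaries on horoballs and basic reduction}

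We use the model $\HH^n=\{(x,r):x\in\R^m,\ r>0\}$. Let $G$ be the group of orientation preserving isometries and $\fg$ its Lie algebra. Let $u(x)$ be translation by $x$, and identify $N=\{u(x)\}$ with $\R^m$. Let $a(t)$ be dilation by $e^t$. Let $\iota\in G$ be inversion in the unit sphere followed by a fixed linear reflection of $\R^m$.

We write $\hb{p,s}$ for the open horoball with base $p\in\R^m$ and Euclidean diameter $s$. Put $B_\infty=\{r>1\}$ and $E=\hb{0,1}=\iota B_\infty$. For a horoball $B$, let $\log W_B$ be the signed distance to $\partial B$, positive inside $B$. Thus
$$W_{\hb{p,s}}(x,r)=\frac{sr}{|x-p|^2+r^2},\qquad W_{\{r>c\}}(x,r)=\frac rc.$$
The \emph{overlap} $\omega(B,B')$ of two horoballs with distinct bases is the constant value of $W_BW_{B'}$ on the geodesic joining their bases. It is invariant under isometries, and
$$\omega(\hb{p,s},\hb{p',s'})=\frac{ss'}{|p-p'|^2},\qquad\omega(B_\infty,\hb{p,s})=s.$$
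Disjoint horoballs have overlap at most $1$. If the bases coincide, we put $\omega(B,B')=0$.

\begin{theorem}[See \cite{GR}]\label{GRthm}
A non-cocompact lattice $\Gamma$ is finitely generated and has finitely many orbits of cusps. The unipotent elements of $\Gamma$ fixing a cusp form a lattice in the corresponding horospherical group. There is a $\Gamma$-invariant family $\mathcal H$ of disjoint horoballs, one at each cusp, such that $\Gamma$ acts cocompactly on the complement of their union.
\end{theorem}

Put $W=\max\{1,\sup_{B\in\mathcal H}W_B\}$. This function descends to a proper function on $\Gamma\backslash\HH^n$, and $\log W$ is $1$-Lipschitz. We call $\Gamma$ \emph{normalized} if $\Gamma\subset G$ and $B_\infty\in\mathcal H$. In that case we put
$$\cV=\Gamma B_\infty,\qquad\Lambda=\Gamma\cap N.$$
For $y=g\Gamma\in G/\Gamma$ we write $y\cV=g\cV$, and the \emph{cusps of $y$} are those of $g\Gamma g^{-1}$. If $\mathcal B$ is a compact set of horoballs, then the set of $y$ for which $y\cV$ meets $\mathcal B$ is compact. A subscript $i$ refers to the lattice $\Gamma_i$.

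We will use the following results on equidistribution.

\begin{theorem}\label{equi}
\begin{enumerate}
\item If $\infty$ is not a cusp of $y\in G/\Gamma$, then for every box $\mathcal A\subset\R^m$ the sets $\{u(x)y:x\in T\mathcal A\}$ equidistribute in $G/\Gamma$ as $T\to\infty$ \cite{Dani,Shah1}.
\item Let $X$ be $G/\Gamma$, or $G/\Gamma_1\times G/\Gamma_2$ with the diagonal action, and suppose that $Gy$ is dense in $X$. Then for every bounded open $\mathcal A\subset\R^m$ the sets $\{a(t)u(x)y:x\in\mathcal A\}$ equidistribute in $X$ as $t\to+\infty$ \cite{Shah2}.
\item If $g\in G$ is not a commensuration from $\Gamma_1$ to $\Gamma_2$, then the diagonal orbit of $(\Gamma_1,g^{-1}\Gamma_2)$ is dense \cite{Ratner}.
\item Every unbounded subgroup of $G$ is ergodic on $G/\Gamma$ (Moore's theorem, see \cite[Chapter 2]{Zimmer}).
\end{enumerate}
\end{theorem}

The lower bound in Theorem \ref{main} reduces to the following statement.

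\begin{proposition}\label{graph}
Let $\Gamma_1,\Gamma_2$ be normalized and let $\Omega\subset\R^m$ be an open ball. Let $\phi$ be an orientation preserving $C^1$ diffeomorphism from a neighborhood of $\overline\Omega$ to an open subset of $\R^m$. Assume one of the following:
\begin{enumerate}
\item[(A)] $\phi$ is the restriction of an element of $G$, also denoted by $\phi$, which is not a commensuration;
\item[(B)] $d\phi$ is everywhere conformal, and $\{\xi\in\Omega:F(\phi(\xi))=\xi\}$ is countable for each $F\in G$;
\item[(C)] $d\phi$ is conformal at no point of $\overline\Omega$.
\end{enumerate}
Then $\dim_H\{\xi\in\Omega:(\xi,\phi(\xi))\in\fB_2\}\geq m/2$.
\end{proposition}

\begin{lemma}\label{reduction}
Proposition \ref{graph} implies that $\dim_H\fB(S)\geq d-m/2$ in case (2) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Divergence in two of the factors implies divergence in the whole product, so we may assume $k=2$. We are free to conjugate each lattice, changing $\phi_i$ accordingly, and to pass to subgroups of finite index. Thus near any given point we may assume that the lattices are normalized and that the $\phi_i$ take values in $\R^m$.

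Consider first a local diffeomorphism $\phi$ of a connected open set, with the regularity of Theorem \ref{main}, which is not the restriction of a commensuration. After conjugating $\Gamma_2$ by a reflection if necessary, $\phi$ preserves orientation. We claim that (A), (B) or (C) holds on some ball. This is clear if $d\phi$ is somewhere non-conformal, or if $\phi$ is M\"obius. Otherwise $m\leq2$, by the $C^1$ version of Liouville's theorem \cite{Hartman}. If $m=2$, then $\phi$ is holomorphic and (B) holds. If $m=1$, restrict to an interval on which the Schwarzian derivative of $\phi$ does not vanish. By Rolle's theorem, it would vanish at any non-isolated fixed point of $F\circ\phi$. So (B) holds again.

Now suppose that $\ker d\phi_1=\ker d\phi_2$ everywhere on $S$. Then locally $\phi_2=\phi\circ\phi_1$ for a local diffeomorphism $\phi$. Since $S$ is connected, not all of these maps $\phi$ are commensurations. The proposition then gives a subset of $\fB(S)$ that is the product of a set of dimension at least $m/2$ with a ball in $\R^{d-m}$.

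Suppose instead that the kernels differ at some point. Choose a common complement to them. This gives local coordinates $(x,w)\in\R^m\times\R^{d-m}$ in which $\phi_1=x$, $\partial_x\phi_2$ is invertible, and $\partial_w\phi_2\neq0$. There are only countably many commensurations $g$. For each of them and a fixed $x_0$, the set $\{w:\phi_2(x_0,w)=gx_0\}$ is Lebesgue null. So for almost every $w$, the map $\phi_2(\cdot,w)$ is not a commensuration, and the corresponding slice of $\fB(S)$ has dimension at least $m/2$. Marstrand's slicing theorem \cite[Theorem 5.8]{Falconer} gives $\dim_H\fB(S)\geq m/2+d-m$.
\end{proof}

\section{Geodesic rays and overlapping horoballs}

We begin with three facts about one normalized lattice $\Gamma$. The first says that an overlap which occurs once occurs again at every small scale and in every direction.

\begin{lemma}\label{count}
Let $y\in G/\Gamma$ and let $B=\hb{p,s}$ be any horoball. Let $J\subset(0,\infty)$ be a non-empty open interval and $C\subset\R^m$ a non-empty open cone. Assume either that $p$ is not a cusp of $y$, or that $\omega(B,B')\in J$ for some $B'\in y\cV$. Then there is $c>0$ such that, for all small $\rho$, at least $c\rho^{-m}$ horoballs $\hb{p',s'}\in y\cV$ satisfy
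$$\omega(B,\hb{p',s'})\in J,\qquad p'-p\in C,\qquad\rho<|p'-p|<2\rho.$$
\end{lemma}

\begin{proof}
Apply an inversion centered at $p$, composed with a similarity, to send $B$ to $B_\infty$. We must now count the horoballs with diameter in $J$ and base in $\rho^{-1}\mathcal A$, where $\mathcal A$ is a fixed open set. If $\infty$ is a cusp of $y$, use the translates of $B'$ under the translation lattice at $\infty$.

Otherwise, let $\mathcal O$ be the set of $y'$ such that $y'\cV$ contains a horoball with diameter in $J$ and base in $D(0,1)$. This set is open and non-empty. Choose a closed box $\mathcal A'\subset\mathcal A$. By Theorem \ref{equi}(1), the set of $x\in\rho^{-1}\mathcal A'$ with $u(-x)y\in\mathcal O$ has measure $\gg\rho^{-m}$. Every such $x$ is within distance $1$ of the base of a horoball of the required kind.
\end{proof}

\begin{lemma}\label{gap}
There is $C_0>1$, depending only on $\Gamma$, with the following property. Let $B$ be a horoball, $y\in G/\Gamma$ and $b>0$. If $\omega(B,B')>b$ for some $B'\in y\cV$, then $b<\omega(B,B'')<C_0b$ for some $B''\in y\cV$.
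\end{lemma}

\begin{proof}
If the base of $B$ is not a cusp of $y$, apply Lemma \ref{count}. Otherwise the set of overlaps of $B$ with $y\cV$ is a scalar multiple of one of the finitely many sets
$$\Sigma_H=\{\omega(H,B'):B'\in\cV\}\subset[0,1],\qquad H\in\mathcal H.$$
Take a non-trivial unipotent $\delta\in\Gamma$ and $B'\in\cV$ such that $\delta$ fixes the base of neither $H$ nor $B'$. Then $\omega(H,\delta^jB')\sim cj^{-2}$ for some $c>0$. So the multiplicative gaps of $\Sigma_H$ below its supremum are bounded.
\end{proof}

From now on $C_0$ is a constant that works for both $\Gamma_1$ and $\Gamma_2$. For $\theta\in\R^m$ put
$$\beta(\theta)=\sup_{B\in\cV}\omega(\hb{\theta,1},B).$$

\begin{lemma}\label{beta}
For each $K$, the set $\{\theta:\beta(\theta)\leq K\}$ consists of cusps and is finite modulo $\Lambda$.
\end{lemma}

\begin{proof}
If $\theta$ is not a cusp, then $\beta(\theta)=\infty$ by Lemma \ref{count}. If $H=\hb{\theta,s}\in\mathcal H$, then $\beta(\theta)=s^{-1}\sup\Sigma_H\gg s^{-1}$. Thus $\beta(\theta)\leq K$ implies $s\gg1/K$. The bases of disjoint horoballs of this size are uniformly separated.
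\end{proof}

Now let $\phi$ be as in Proposition \ref{graph}, and put $\lambda(x)=(\det d\phi(x))^{1/m}$. We transport the horoballs of both lattices to $\Omega$.

\begin{definition}
Let $x\in\Omega$. The horoball $\hb{x,s}$ is a \emph{mark of color $1$} if it belongs to $\cV_1$. It is a \emph{mark of color $2$} if $\hb{\phi(x),\lambda(x)s}\in\cV_2$.
\end{definition}

\begin{lemma}\label{diverge}
Let $B_j=\hb{x_j,s_j}$ be marks of alternating colors, and put $d_j=|x_{j+1}-x_j|$. Suppose that $0<d_{j+1}\leq d_j/2$, that $\omega(B_j,B_{j+1})\to\infty$, and that $x_j\to\xi\in\Omega$. Then $(\xi,\phi(\xi))\in\fB_2$.
\end{lemma}

\begin{proof}
We have $|\xi-x_j|\leq2d_j$. For $d_{j+1}\leq r\leq d_j$ it follows that
$$W_{B_j}(\xi,r)\,W_{B_{j+1}}(\xi,r)\geq\frac{s_jr}{5d_j^2}\cdot\frac{s_{j+1}}{5r}=\frac{\omega(B_j,B_{j+1})}{25}.$$
For a mark $B$ of color $1$ we have $W_1(\xi,r)\geq W_B(\xi,r)$. For a mark of color $2$ we have $W_2(\phi(\xi),r)\gg W_B(\xi,r)$, since $\phi$ is Lipschitz and $\lambda\asymp1$. Hence $W_1(\xi,r)W_2(\phi(\xi),r)\to\infty$ as $r\to0$.
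\end{proof}

\section{Counting bounded classes of overlapping horoballs}

In this section we fix normalized lattices $\Gamma_1,\Gamma_2$ and study the relative positions in which overlaps cannot be increased. For $g\in G$ and $R>0$ put
$$\omega(g)=\omega(B_\infty,gB_\infty),\qquad G_R=\{g\in G:\omega(g)>R\}.$$
The set $G_R$ is open, and $\omega$ is invariant under $N$ on both sides.

\begin{definition}
A \emph{move} replaces $g\in G_R$ by $\gamma_1g$ or by $g\gamma_2$, where $\gamma_i\in\Gamma_i$, provided that the result lies in $G_R$. Moves generate an equivalence relation on $G_R$, whose classes we call \emph{$R$-classes}. A class is \emph{bounded} if $\omega$ is bounded on it. We denote by $\cT(R,K)$ the union of the $R$-classes on which $\omega\leq K$.
\end{definition}

Geometrically, join $B\in\cV_1$ to $B'\in g\cV_2$ by an edge when $\omega(B,B')>R$. The pair $(\gamma_1B_\infty,g\gamma_2B_\infty)$ has overlap $\omega(\gamma_1^{-1}g\gamma_2)$. So a move passes from an edge to an edge sharing a vertex with it. Everything in this section is symmetric under exchanging the lattices and replacing $g$ by $g^{-1}$.

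\begin{theorem}\label{finite}
For every $g_0\in G$ and $R>0$, the double coset $\Gamma_1g_0\Gamma_2$ contains only finitely many bounded $R$-classes.
\end{theorem}

\begin{remark}
The proof passes from infinitely many finite objects to a limit measure, and then to an invariant measure on a projective space over a local field. This scheme is borrowed from the arithmeticity theorems of Margulis and Mohammadi \cite{MM} and of Bader, Fisher, Miller and Stover \cite{BFMS}. Here only a partial action is available. Atoms of the limit measure are excluded by a simple form of the linearization method of Dani and Margulis \cite{DM}.
\end{remark}

By the Bruhat decomposition, every $g$ with $\omega(g)>0$ can be written uniquely as
\begin{equation}\label{bruhat}
g=u(\theta)Ag_q,\qquad g_q=\iota\,u(-q).
\end{equation}
Here $\theta=g\infty$, $q=g^{-1}\infty$, and $A$ is a linear similarity of ratio $|A|=\omega(g)$. If $q$ is a cusp of $\Gamma_2$, then $\Lambda_q=N\cap g_q\Gamma_2g_q^{-1}$ is a lattice in $\R^m$, and $N\cap g\Gamma_2g^{-1}=A\Lambda_q$.

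We call such a $g$ \emph{resonant} if $\Gamma_1\cap g\Gamma_2g^{-1}$ contains a lattice of $N$ and a lattice of $gNg^{-1}$. In that case $\theta$ and $q$ are cusps, and $A$ maps $\Q\Lambda_q$ onto $\Q\Lambda_1$. So there are only countably many resonant elements. We call their overlaps $\omega(g)$ the \emph{critical values}.

\begin{lemma}\label{traps}
For $0<R<K$, the set $\cT(R,K)$ is a finite union of double cosets $\Lambda_1g\Lambda_2$, and all its elements are resonant.
\end{lemma}

\begin{proof}
Let $g\in\cT(R,K)$ be written as in \eqref{bruhat}. For $\gamma\in\Gamma_1$ we have
$$\omega(g)\,\omega(\gamma^{-1}B_\infty,\hb{\theta,1})=\omega(\gamma g)\leq K,$$
because either $\omega(\gamma g)\leq R$ or $\gamma g$ is in the class of $g$. Together with the symmetric statement, this gives
\begin{equation}\label{betabound}
\beta_1(g\infty)\leq K/\omega(g),\qquad\beta_2(g^{-1}\infty)\leq K/\omega(g).
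\end{equation}
By Lemma \ref{beta}, $\theta$ and $q$ are cusps, and they lie in finite sets modulo $\Lambda_1$ and $\Lambda_2$ respectively. Fix them.

For $x\in A\Lambda_q$, the element $u(x)g\in g\Gamma_2$ has the same overlap as $g$, so it lies in the same class. Hence $\beta_1(\theta+x)\leq K/R$. The image of $A\Lambda_q$ in $\R^m/\Lambda_1$ therefore has order bounded in terms of $K/R$. Thus $A\Lambda_q\subset M^{-1}\Lambda_1$ for an integer $M$ independent of $g$. Since $|A|\leq K$, only finitely many $A$ are possible. The inclusion also shows that $\Gamma_1\cap g\Gamma_2g^{-1}$ contains a lattice of $N$. By symmetry it contains a lattice of $gNg^{-1}$.
\end{proof}

Combining this with Lemma \ref{gap}, we obtain the following.

\begin{corollary}\label{window}
Let $b>R$. The class of every $g\in G_R\setminus\cT(R,b)$ meets $\{b<\omega<C_0b\}$. If $b$ is not critical, then $G_R\setminus\cT(R,b)$ contains $\{\omega\geq b\}$.
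\end{corollary}

For the rest of the section, suppose that Theorem \ref{finite} fails. Let $\cC_1,\cC_2,\dots$ be distinct bounded $R$-classes in $\Gamma_1g_0\Gamma_2$. By Lemma \ref{traps}, the maximum $K_j$ of $\omega$ on $\cC_j$ is attained, and $K_j\to\infty$. We pass to subsequences freely.

\begin{lemma}\label{rational}
There are $\Q$-forms $\fg_1,\fg_2$ of the Lie algebra $\fg$ such that $\Ad(\Gamma_i)$ preserves $\fg_i$ and $\Ad(g_0)\fg_2=\fg_1$.
\end{lemma}

\begin{proof}
Choose $f_j\in\cC_j$ with $\omega(f_j)=K_j$. By \eqref{betabound} and Lemma \ref{beta}, we may assume that $f_j=u(\theta)A_jg_q$ with $\theta$ and $q$ independent of $j$, and that the ratios $|A_j|=K_j$ are distinct.

Let $\gamma\in\Gamma_2$ and suppose that $x=g_q\gamma\infty\neq\infty$. Then $\omega(f_j\gamma)=K_j\,\omega(g_q\gamma)$, which exceeds $R$ for large $j$. So $f_j\gamma\in\cC_j$, and \eqref{betabound} gives
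$$\beta_1(\theta+A_jx)\leq1/\omega(g_q\gamma).$$
The right side does not depend on $j$. By Lemma \ref{beta}, there are $j\neq j'$ with $(A_j-A_{j'})x\in\Lambda_1$. The map $A_j-A_{j'}$ is invertible, because the two ratios differ. It maps $\Q\Lambda_q$ into, and hence onto, $\Q\Lambda_1$, because $f_j$ and $f_{j'}$ are resonant. We conclude that $x\in\Q\Lambda_q$.

Use a basis of $\Lambda_q$ as coordinates on $\R^m$. We have shown that the orbit $g_q\Gamma_2\infty$, which is dense, lies in $\Q^m\cup\{\infty\}$. Each element $\gamma'$ of $g_q\Gamma_2g_q^{-1}$ is thus a rational map sending a Zariski dense set of rational points to rational points. So it is fixed by all automorphisms of $\mathbb C$, that is, it is defined over $\Q$.

If $m\geq2$ and $\gamma'\infty\neq\infty$, the polar set of $\gamma'$ is the complex quadric $|x-\gamma'^{-1}\infty|^2=0$. Hence the Euclidean quadratic form is proportional to a rational form $\mathfrak q$. This is also true, trivially, if $m=1$. The map $x\mapsto[1:x:\mathfrak q(x)]$ identifies $\partial\HH^n$ with a quadric defined over $\Q$. On this quadric, $g_q\Gamma_2g_q^{-1}$ acts by projective transformations defined over $\Q$. So it preserves the rational points of the corresponding orthogonal Lie algebra. Conjugating back gives $\fg_2$, and $\fg_1$ is obtained by symmetry.

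The logarithm of a unipotent element of $\Gamma_i$ lies in $\fg_i$, because it induces a derivation of $\fg_i$. Since $f_1$ is resonant, the $\Q$-subalgebra $\fg_1\cap\Ad(f_1)\fg_2$ contains bases of the Lie algebras of two opposite horospherical groups. These generate $\fg$. So the subalgebra spans $\fg$ over $\R$, and $\Ad(f_1)\fg_2=\fg_1$. The same then holds for every element of $\Gamma_1f_1\Gamma_2=\Gamma_1g_0\Gamma_2$.
\end{proof}

Next we take a limit of the counting measures on the classes $\cC_j$. Fix a non-critical $b>R$ and put $\cU=G_R\setminus\cT(R,b)$. This is an open union of classes, and it contains $\{\omega\geq b\}$. Let $\cK_0\subset\cU$ be the compact set of elements \eqref{bruhat} with $b\leq|A|\leq C_0b$ and $|\theta|,|q|\leq M_0$. We take $M_0$ so large that $\Lambda_1\times\Lambda_2$ moves every element of $\{b<\omega<C_0b\}$ into the interior of $\cK_0$.

For large $j$, the set $\cC_j\cap\cK_0$ is finite by Lemma \ref{traps} and non-empty by Corollary \ref{window}. Put
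$$\mu_j=\frac{1}{\#(\cC_j\cap\cK_0)}\sum_{g\in\cC_j}\delta_g.$$
By Corollary \ref{window}, every point of $\cU$ has a neighborhood which a fixed sequence of moves maps injectively into $\cK_0$. Such a neighborhood has $\mu_j$-measure at most $1$. So we may assume that $\mu_j$ converges vaguely on $\cU$ to a Radon measure $\mu$, and then $\mu(\cK_0)\geq1$. The measure $\mu$ is \emph{invariant under moves}: if $Y$ and $\gamma_1Y$ are Borel subsets of $\cU$, they have the same measure, and the same holds for $Y$ and $Y\gamma_2$.

\begin{lemma}\label{ac}
The measure $\mu$ is absolutely continuous with respect to Haar measure.
\end{lemma}

\begin{proof}
We treat three kinds of elements \eqref{bruhat} in turn.

\emph{Elements for which $q$ or $\theta$ is not a cusp.} By invariance under right moves, $\mu$ descends to a locally finite $\Lambda_1$-invariant measure on the open set $\cU\Gamma_2/\Gamma_2$. Let $\mu'$ be its restriction to the set $X'$ of those $y$ for which $\infty$ is not a cusp. By Lemma \ref{count}, $X'$ is contained in the $N$-invariant open set $\mathcal O=G_b\Gamma_2/\Gamma_2$. The average
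$$\bar\mu=\int_{N/\Lambda_1}u_*\mu'\,du$$
is $N$-invariant, is carried by $X'$, and is finite on compact subsets of $\mathcal O$.

Take a non-zero function $f\geq0$ in $C_c(\mathcal O)$ and average it over large boxes in $N$. Theorem \ref{equi}(1) and Fatou's lemma give $\bar\mu(X')\int f\,dy\leq\bar\mu(f)<\infty$. So $\bar\mu$ is finite. The same averaging, now with dominated convergence, shows that $\bar\mu$ is a multiple of Haar measure. Haar measure is $\Lambda_1$-ergodic, hence extremal, so $\mu'=\bar\mu$.

Thus $\mu$ is absolutely continuous on the set where $q$ is not a cusp of $\Gamma_2$. By symmetry, the same holds on the set where $\theta$ is not a cusp of $\Gamma_1$.

\emph{Non-resonant elements for which $\theta$ and $q$ are cusps.} Fix the two cusps and a vector $v\in\Lambda_q$. Let $Y$ be a compact set of elements $g=u(\theta)Ag_q\in\cU$ with $Av\notin\Q\Lambda_1$. Let $\mathcal D$ be a fundamental parallelepiped for $\Lambda_1$, and let $\{x\}\in\mathcal D$ denote the reduction of $x$ modulo $\Lambda_1$. Put
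$$Y_j=\{u(\{jAv\})g:g\in Y\},\qquad j\in\Z.$$
We have $u(jAv)g=g\delta^j$, where $\delta=g_q^{-1}u(v)g_q\in\Gamma_2$. So invariance under moves gives $\mu(Y_j)=\mu(Y)$. The sets $Y_j$ are disjoint, by the uniqueness in \eqref{bruhat} and the irrationality of $Av$. They all lie in the compact set $u(\overline{\mathcal D})Y\subset G_R$. This set contains no resonant element, so it is contained in $\cU$. Hence $\mu(Y)=0$.

There are countably many choices of $\theta,q,v$. Using the symmetric statement as well, we see that the elements of this kind form a $\mu$-null set.

\emph{Resonant elements.} These are countable, so it suffices to show that a resonant $g_*\in\cU$ is not an atom. Choose a small $\epsilon_0>0$ such that $X\mapsto\exp(X)g_*$ embeds the ball $\{X\in\fg:|X|\leq\epsilon_0\}$ in $\cU$. Let $\mathcal X_j$ be the finite set of $X$ in this ball with $\exp(X)g_*\in\cC_j$. For large $j$ we have $0\notin\mathcal X_j$, since the classes are disjoint.

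Let $\Delta^+$ and $\Delta^-$ be the intersections of $\Gamma_1\cap g_*\Gamma_2g_*^{-1}$ with $N$ and with $g_*Ng_*^{-1}$. For $\delta\in\Delta^\pm$ we have
$$\exp(\Ad(\delta)X)g_*=\delta\cdot\exp(X)g_*\cdot(g_*^{-1}\delta^{-1}g_*).$$
The two outer factors lie in $\Gamma_1$ and $\Gamma_2$, and one of them lies in $N$. Therefore, if $X\in\mathcal X_j$ and $|\Ad(\delta)X|\leq\epsilon_0$, then $\Ad(\delta)X\in\mathcal X_j$.

Fix bases of $\Delta^+$ and $\Delta^-$. These $2m$ elements have no common non-zero fixed vector in $\fg$. Let $\delta$ be one of them, and let $X$ be a vector not fixed by $\delta$. Then $P(l)=\Ad(\delta)^lX$ is an injective polynomial map on $\Z$ of degree at most two. For every $\eta>0$ there is $\epsilon>0$, independent of $X$, such that
\begin{equation}\label{poly}
\#\{l:|P(l)|<\epsilon\}\leq\eta\,\#\{l:|P(l)|\leq\epsilon_0\}.
\end{equation}
Indeed, let $M$ be the left side. If $M\geq3$, interpolate $P$ at the first, the median and the last of these $M$ integers. For any $T\geq1$, this gives $|P(l)|\ll\epsilon T^2$ whenever $l$ is within $TM$ of the median. If $M$ is $1$ or $2$, the same bound follows from $\|\Ad(\delta)^l\|\ll1+l^2$. Taking $T=1/\eta$ and then $\epsilon$ small proves \eqref{poly}.

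Summing \eqref{poly} over the orbits and over the $2m$ generators gives
$$\#\{X\in\mathcal X_j:|X|<\epsilon\}\leq2m\eta\,\#\mathcal X_j.$$
The $\mu_j$-measure of the $\epsilon_0$-ball is bounded in $j$. Hence $\mu(\{g_*\})\ll\eta$ for every $\eta>0$, and so $\mu(\{g_*\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Choose bases of $\fg_1$ and $\fg_2$. For $g\in\Gamma_1g_0\Gamma_2$, the map $\Ad(g):\fg_2\to\fg_1$ is a rational matrix. As the lattices are finitely generated, the denominators involve only finitely many primes $p$. For each such $p$, let $\fa$ range over the simple ideals of $\fg_1\otimes\Q_p$, and put $\fa'=\Ad(g_0)^{-1}\fa$. (There can be more than one ideal only if $n=3$.) The group $\Ad(\Gamma_i)$ lies in the identity component of the algebraic group $\mathrm{Aut}(\fg_i)$. So $\Ad(g)$ restricts to an isomorphism
$$\pi_\fa(g):\fa'\to\fa,$$
whose determinant does not depend on $g$.

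Only finitely many $g\in\cK_0\cap\Gamma_1g_0\Gamma_2$ have all the norms $\|\pi_\fa(g)\|$ below a given bound, since their matrices have bounded entries and bounded denominators. The classes $\cC_j$ are disjoint. Hence, along a subsequence, there are one ideal $\fa$, a constant $c>0$ and numbers $H_j\to\infty$ such that
\begin{equation}\label{escape}
\mu_j\{g\in\cK_0:\|\pi_\fa(g)\|\geq H_j\}\geq c.
\end{equation}
In particular, $\Gamma_1$ is unbounded on $\fa$, or $\Gamma_2$ is unbounded on $\fa'$. Because the determinant is constant, \eqref{escape} also holds for the inverse maps, with different $H_j\to\infty$. By symmetry we may therefore assume that $\Gamma_1$ is unbounded on $\fa$.

Push $\mu_j$ forward by $g\mapsto(g,[\pi_\fa(g)])$, and take a limit $\hat\mu$ on $\cU\times\mathbb P\mathrm{Hom}(\fa',\fa)$. It projects to $\mu$, and it is invariant under moves acting on both coordinates. By \eqref{escape}, it gives positive mass to the maps of some rank $r$ with $0<r<\dim\fa$. Restrict $\hat\mu$ to this rank, and replace each map by its image. We obtain a non-zero measure on $\cU\times\mathrm{Gr}_r(\fa)$. By Lemma \ref{ac}, it has the form $\int_\cU\delta_g\otimes\nu_g\,dg$, where the $\nu_g$ are finite measures on the Grassmannian.

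Right multiplication does not change the image of a linear map. So for almost every $g\in\cU$,
$$\nu_{g\gamma_2}=\nu_g\quad\text{if }g\gamma_2\in\cU,\qquad\nu_{\gamma_1g}=(\gamma_1)_*\nu_g\quad\text{if }\gamma_1g\in\cU.$$
The set $\cU\Gamma_2$ is conull in $G$. Thus $\nu$ descends to a $\Lambda_1$-equivariant map defined almost everywhere on $G/\Gamma_2$.

The group $\Lambda_1$ is generated by finitely many commuting unipotent elements, so it has compact closure in $\mathrm{GL}(\fa)$. Every locally constant function $f$ on $\mathrm{Gr}_r(\fa)$ is therefore fixed by a subgroup of finite index in $\Lambda_1$. This subgroup is ergodic on $G/\Gamma_2$, so $\nu_g(f)$ is almost everywhere constant. It follows that $\nu_g$ is almost everywhere equal to a single non-zero measure $\nu_0$.

For each $\gamma\in\Gamma_1$, the open set $\cU\cap\gamma^{-1}\cU$ is non-empty. Indeed, it contains every $g$ such that $gB_\infty$ has overlap greater than $b$ with both $B_\infty$ and $\gamma^{-1}B_\infty$. Hence $\nu_0$ is invariant under all of $\Gamma_1$.

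By Borel's density theorem, $\Gamma_1$ has Zariski dense image in the connected adjoint $\Q_p$-simple group $\mathbf H=\mathrm{Aut}(\fa)^\circ$. No $r$-dimensional subspace of $\fa$ is $\mathbf H$-invariant. So the Pl\"ucker vector of each such subspace has a non-zero component in some non-trivial irreducible summand of $\bigwedge^r\fa$. For one such summand $V$, projection gives a non-zero finite $\Gamma_1$-invariant measure on $\mathbb P(V)$.

The map $\mathbf H\to\mathrm{PGL}(V)$ is a closed embedding, so the image of $\Gamma_1$ is unbounded. By Furstenberg's lemma \cite[\S3.2]{Zimmer}, an unbounded subgroup of $\mathrm{PGL}(V)$ that preserves a probability measure on $\mathbb P(V)$ has a finite index subgroup preserving a proper non-zero subspace. This contradicts Zariski density and the irreducibility of $V$.
\end{proof}

\section{Hausdorff dimension of divergent trajectories on submanifolds}

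\subsection{Lower bound of the Hausdorff dimension}
In this subsection we prove Proposition \ref{graph}. Fix $0<\tau<m/2$, and let $\Omega'$ be the ball concentric with $\Omega$ of half its radius. We first describe the marks as seen at small scales.

Write $d\phi(x)=\lambda(x)O(x)L(x)$, where $O(x)\in\mathrm{SO}(m)$ and $L(x)$ is positive definite symmetric with determinant $1$. The compact set $\mathcal L=L(\overline\Omega)$ equals $\{I\}$ in cases (A) and (B). It does not contain $I$ in case (C).

\begin{definition}
A \emph{model} is a triple $\y=(y_1,y_2,L)\in G/\Gamma_1\times G/\Gamma_2\times\mathcal L$. Its marks of color $1$ are the horoballs $\hb{p,s}\in y_1\cV_1$. Its marks of color $2$ are the horoballs $\hb{p,s}$ with $\hb{Lp,s}\in y_2\cV_2$. We put
$$\omega_L(\hb{p,s},\hb{p',s'})=\frac{ss'}{|L(p-p')|^2}.$$
For $x\in\Omega'$ and $r>0$, define elements of $G$ and a model by
$$Z^1_{x,r}(z)=\frac{z-x}{r},\qquad Z^2_{x,r}(z)=\frac{O(x)^{-1}(z-\phi(x))}{\lambda(x)r},\qquad\y(x,r)=(Z^1_{x,r}\Gamma_1,\,Z^2_{x,r}\Gamma_2,\,L(x)).$$

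Let $\cK(b)$ be the set of models for which $E\in y_1\cV_1$ and $y_2\cV_2$ contains a \emph{witness}. A witness is a horoball $B$ with $b\leq\omega(E,B)\leq C_0b$ whose base, possibly $\infty$, lies outside $D(0,1)$. The set $\cK(b)$ is compact. A \emph{node of level $b$} is a mark $\hb{x,s}$ of color $1$ in $\Omega'$ with $\y(x,s)\in\cK(b)$.
\end{definition}

As $r\to0$, the map $Z^2_{x,r}\circ\phi\circ(Z^1_{x,r})^{-1}$ approaches $L(x)$, uniformly in $x\in\Omega'$ and on bounded sets. Also $\lambda$ is uniformly continuous. This has the following consequence, which we call \emph{persistence}.

Fix finitely many marks of a model $\y$. If $\y(x,r)$ is close enough to $\y$ and $r$ is small enough, then there are marks in $\Omega$, of the same colors, whose images under $Z^1_{x,r}$ are as close as we like to the given ones. Suppose in addition that two of the given marks, $B=\hb{p,s}$ of color $2$ and $B'=\hb{p',s'}$ of color $1$, satisfy
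\begin{equation}\label{node}
b<\omega_L(B,B')<C_0b,\qquad|L(p-p')|>s'.
\end{equation}
Then the mark corresponding to $B'$ is a node of level $b$, provided it lies in $\Omega'$. Its witness comes from the mark corresponding to $B$.

\begin{lemma}\label{start}
For some non-critical $b>0$, there are nodes $\hb{x,s}$ of level $b$ with $s$ arbitrarily small and $D(x,s)\subset\Omega'$. In case (A) this holds for every $b>0$.
\end{lemma}

\begin{proof}
Fix a ball $\Omega''$ with closure in $\Omega'$. Apply Theorem \ref{equi}(2) to each factor separately. It gives a compact set that contains $\y(x,r)$ for some $x\in\Omega''$, for every small $r$. So some model $\y$ is a limit of models $\y(x_j,r_j)$ with $x_j\in\Omega''$ and $r_j\to0$.

In case (A) every model is such a limit. Indeed, $Z^2_{x,r}\phi(Z^1_{x,r})^{-1}\to1$ in $G$, and we can apply Theorem \ref{equi}(2) and (3) to the points $Z^1_{x,r}(\Gamma_1,\phi^{-1}\Gamma_2)$.

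Choose marks $B,B'$ of $\y$, of colors $2$ and $1$, with distinct bases. Choose a non-critical $b$ with $b<\omega_L(B,B')<C_0b$. In case (A) we may instead choose $\y$ so that this holds for a prescribed $b$. Apply Lemma \ref{count} to $B$ and $y_1$, with a short interval and a thin cone. It allows us to replace $B'$ by a mark at distance $\asymp\rho$ from $B$ and of diameter $\asymp\rho^2$. For small $\rho$, \eqref{node} holds. Persistence completes the proof.
\end{proof}

\begin{definition}
A \emph{chain}, in $\Omega$ or in a model, is a sequence of marks $B_j=\hb{p_j,s_j}$, $0\leq j\leq l$, of alternating colors, with the following properties. We have $l\geq2$, the marks $B_0$ and $B_l$ have color $1$, and the steps $d_j=|p_{j+1}-p_j|$ satisfy
$$0<d_0<s_0/100,\qquad0<d_{j+1}<d_j/2.$$
An \emph{$(R,b)$-chain} in a model is a chain with $B_0=E$, with $\omega(B_j,B_{j+1})>R$ for all $j$, and with $b<\omega_L(B_{l-1},B_l)<C_0b$.
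\end{definition}

A single chain in a model already yields all the branching that we need.

\begin{lemma}\label{children}
Let $\cK$ be a compact set of models, each of which has an $(R,b)$-chain. Then there are $r_0,\kappa>0$ with the following property. Let $\hb{x,s}$ be a mark of color $1$ with $D(x,s)\subset\Omega'$, $s<r_0$ and $\y(x,s)\in\cK$. Then there is a non-empty finite family $\mathcal S$ of nodes of level $b$, called its children, such that:
\begin{enumerate}
\item each $\hb{x',s'}\in\mathcal S$ is the end of a chain starting at $\hb{x,s}$, whose consecutive overlaps exceed $R$ and whose last step is longer than $s'$;
\item $s'\geq\kappa s$ and $\#\mathcal S\geq(s/s')^\tau$ for each $\hb{x',s'}\in\mathcal S$;
\item the balls $D(x',s'/10)$ are disjoint, and no round sphere or hyperplane meets more than half of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $(R,b)$-chain in a model $\y\in\cK$. Apply Lemma \ref{count} to $B_{l-1}$ and $y_1$, with a short interval about $\omega(B_{l-1},B_l)$ and a thin cone about $p_l-p_{l-1}$. For all small $\rho$, we obtain at least $c\rho^{-m}$ marks that can replace $B_l$ in the chain. They are at distance between $\rho$ and $2\rho$ from $p_{l-1}$. Their diameters are $\asymp\rho^2$ and are within a factor $8$ of each other. For small $\rho$ they satisfy \eqref{node} and the last condition in (1).

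These marks are disjoint horoballs, so two of them have bases at distance at least $\sqrt{s's''}$. This gives the disjointness in (3). A sphere or hyperplane meets $\ll\rho^{1-m}$ of the balls, by a comparison of volumes that uses only their size, position and disjointness. Finally, $c\rho^{-m}$ is much larger than $\rho^{-2\tau}$, because $2\tau<m$.

Fix a $\rho$ for which all these estimates hold with room to spare. By persistence, the conclusion holds whenever $\y(x,s)$ lies in some neighborhood of $\y$ and $s$ is small. Now cover $\cK$ by finitely many such neighborhoods.
\end{proof}

We now construct chains, first without and then with conformality.

\begin{lemma}\label{pump}
In case (C), every $\y\in\cK(b)$ has a $(b/2,b')$-chain for every $b'\geq b$.
\end{lemma}

\begin{proof}
We have $L\neq I$ and $\det L=1$. So, as $e$ ranges over unit vectors, $|Le|$ takes all values in a neighborhood of $1$. Say that a mark $B=\hb{p,s}$ of color $1$ \emph{has value} $v>0$ if $\hb{Lp,s}$ has overlap $v$ with some member of $y_2\cV_2$. Thanks to its witness, $E$ has a value in $[b,C_0b]$.

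Suppose that $B$ has value $v$. Apply Lemma \ref{count} to $\hb{Lp,s}$ and $y_2$. It gives marks $B'$ of color $2$, arbitrarily near $p$, for which $\omega_L(B,B')$ is as close to $v$ as we like. We may take them in a direction close to a unit vector $e$ with $|Le|=1$. Then $\omega(B,B')$ is also close to $v$.

Next apply Lemma \ref{count} to $B'$ and $y_1$. It gives marks $B''$ of color $1$, arbitrarily near the base of $B'$, for which $\omega(B',B'')$ is close to $v$. We may take them in a direction close to any prescribed unit vector $e'$. Then $B''$ has the value $\omega_L(B',B'')$, which is close to $v|Le'|^{-2}$.

So in two steps we can multiply the value by any factor in a fixed neighborhood of $1$, up to an arbitrarily small error. Repeating this finitely often, we bring the value into $(b',C_0b')$ while all overlaps stay above $b/2$.
\end{proof}

In cases (A) and (B), every $\y\in\cK(b)$ can be written as
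\begin{equation}\label{conf}
\y=(h\Gamma_1,hg\Gamma_2,I),\qquad hB_\infty=E,\qquad hgB_\infty\text{ a witness}.
\end{equation}
Then $b\leq\omega(g)\leq C_0b$.

\begin{lemma}\label{straight}
Let $\y$ be as in \eqref{conf}, and let $R<b\leq b'$. If $g\notin\cT(R,b')$, then $\y$ has an $(R,b')$-chain.
\end{lemma}

\begin{proof}
By Corollary \ref{window}, there is a sequence $E=B_0,B_1,\dots,B_l$ of horoballs, taken alternately from $y_1\cV_1$ and $y_2\cV_2$, whose consecutive overlaps exceed $R$ and whose last overlap lies in $(b',C_0b')$. By traversing the last edge once more if necessary, we may assume that $B_l$ has color $1$. It remains to make the steps short. We do this for $j=0,1,\dots$ in turn, leaving $B_0,\dots,B_j$ unchanged at stage $j$. Let $p$ be the base of $B_j$.

Suppose that $p$ is not a cusp of the lattice of the opposite color. By Lemma \ref{count}, we can choose a new $B_{j+1}$ based arbitrarily near $p$, with overlap in $(b',C_0b')$. If it has color $2$, we apply the lemma once more to append a mark of color $1$. The chain is then complete.

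Suppose that $p$ is a cusp of both $y_1$ and $y_2$. Their stabilizers then meet the horospherical group at $p$, a copy of $\R^m$, in two lattices. By the pigeonhole principle, there are elements $v_i$ of the first lattice and $v_i'$ of the second with $v_i\to\infty$ and $v_i^{-1}v_i'\to1$. Among $B_{j+1},\dots,B_l$, apply $v_i$ to the horoballs of color $1$ and $v_i'$ to those of color $2$. The overlap of $B_j$ with its successor does not change, and the later overlaps converge to their old values. The base of the new $B_{j+1}$ tends to $p$. So a large $i$ completes stage $j$.
\end{proof}

We next choose the levels. We take non-critical numbers $b_1<b_2<\cdots$ and numbers $R_\ell<b_\ell$ with $R_\ell\to\infty$, as follows.
\begin{itemize}
\item In cases (B) and (C), take $b_1$ from Lemma \ref{start}, let $b_\ell\to\infty$, and put $R_\ell=b_\ell/2$.
\item In case (A), put $R_\ell=\ell$. Using Theorem \ref{finite}, take $b_\ell$ larger than every value of $\omega$ on the bounded $R_\ell$-classes in $\Gamma_1\phi^{-1}\Gamma_2$.
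\end{itemize}
Every model in $\cK(b_\ell)$ has an $(R_\ell,b_\ell)$-chain. This follows from Lemma \ref{pump}, or from Lemma \ref{straight} and Corollary \ref{window}. Let $r_\ell',\kappa_\ell'$ be the constants that Lemma \ref{children} gives for these chains. We call the resulting children \emph{ordinary}.

In case (C), every model in $\cK(b_\ell)$ also has an $(R_\ell,b_{\ell+1})$-chain, and we put $\mathcal N_\ell=\emptyset$. In cases (A) and (B), the same is true unless the element $g$ of \eqref{conf} lies in $\cT(R_\ell,b_{\ell+1})$. By Lemma \ref{traps}, there is a finite set $\Phi_\ell$ with
$$\cT(R_\ell,b_{\ell+1})\cap\{\omega\geq b_\ell\}=\Lambda_1\Phi_\ell\Lambda_2.$$
In case (A), our choice of $b_\ell$ ensures that
\begin{equation}\label{notphi}
\phi^{-1}\notin\Gamma_1\Phi_\ell\Gamma_2.
\end{equation}
For an exceptional model we may take $g\in\Phi_\ell$ in \eqref{conf}. The conditions in \eqref{conf} then confine $h$ to a compact set. Choose a relatively compact open set $H_\ell\subset G$ containing this set. For an open neighborhood $\mathcal O_\ell$ of $1$ in $G$, all exceptional models lie in the open set
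$$\mathcal N_\ell=\{(h\Gamma_1,\varepsilon hf\Gamma_2,I):h\in H_\ell,\ f\in\Phi_\ell,\ \varepsilon\in\mathcal O_\ell\}.$$

\begin{lemma}\label{shadow}
In cases (A) and (B), $\mathcal O_\ell$ can be chosen so that the following holds. Let $\hb{x_j,s_j}$ be an infinite sequence of nodes of level $b_\ell$, each an ordinary child of the preceding one, with $\y(x_j,s_j)\in\mathcal N_\ell$ for all $j$. Then $\xi=\lim x_j$ satisfies $F(\phi(\xi))=\xi$ for some $F\in\Gamma_1\Phi_\ell\Gamma_2$.
\end{lemma}

\begin{proof}
Put $Z^i_j=Z^i_{x_j,s_j}$. By hypothesis we can write
$$Z^1_j=h_j\gamma_j,\qquad Z^2_j=\varepsilon_jh_jf_j\gamma_j',$$
with $\gamma_j\in\Gamma_1$, $\gamma_j'\in\Gamma_2$, $h_j\in H_\ell$, $f_j\in\Phi_\ell$ and $\varepsilon_j\in\mathcal O_\ell$. Define
$$F_j=\gamma_j^{-1}f_j\gamma_j'=(Z^1_j)^{-1}\varepsilon_j^{-1}Z^2_j,\qquad c^i_j=Z^i_{j+1}(Z^i_j)^{-1}.$$
Since $\kappa_\ell's_j\leq s_{j+1}\leq s_j$ and $|x_{j+1}-x_j|\leq s_j$, the elements $c^i_j$ lie in a fixed compact set. Since $\phi$ is $C^1$ and conformal, $(c^1_j)^{-1}c^2_j\to1$.

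Restrict $\mathcal O_\ell$ to lie in a fixed compact neighborhood of $1$. Then $\gamma_{j+1}\gamma_j^{-1}$ and $\gamma'_{j+1}\gamma_j'^{-1}$ lie in fixed finite sets. Now
$$\gamma_jF_{j+1}F_j^{-1}\gamma_j^{-1}=(\gamma_j\gamma_{j+1}^{-1})f_{j+1}(\gamma'_{j+1}\gamma_j'^{-1})f_j^{-1}=h_j^{-1}(c^1_j)^{-1}\varepsilon_{j+1}^{-1}c^2_j\varepsilon_jh_j.$$
The middle expression lies in a fixed finite set. The last expression is close to $1$ if $\mathcal O_\ell$ is small and $j$ is large. So for small enough $\mathcal O_\ell$, the sequence $F_j$ is eventually equal to a constant $F$.

Then $Z^1_jF(Z^2_j)^{-1}=\varepsilon_j^{-1}$ is bounded. Hence $F$ maps the point $(\phi(x_j),\lambda(x_j)s_j)\in\HH^n$ to within a bounded distance of $(x_j,s_j)$. Letting $j\to\infty$ gives $F(\phi(\xi))=\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graph}]
Fix $\mathcal O_\ell$ as in Lemma \ref{shadow}. Every model in the compact set $\cK(b_\ell)\setminus\mathcal N_\ell$ has an $(R_\ell,b_{\ell+1})$-chain. Let $r''_\ell,\kappa''_\ell$ be the constants that Lemma \ref{children} gives for these chains. We call the resulting children \emph{promoted}. Choose $r_\ell>0$ with
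\begin{equation}\label{wait}
r_\ell<\min\{r''_\ell,r'_{\ell+1}\},\qquad r_\ell^{1/\ell}<\min\{\kappa''_\ell,\kappa'_{\ell+1}\}.
\end{equation}

We build a tree of nodes. Its root is a node $\hb{x_0,s_0}$ of level $b_1$ with $s_0<r'_1$ and $D(x_0,s_0)\subset\Omega'$, given by Lemma \ref{start}. A node $\hb{x,s}$ of level $b_\ell$ receives its promoted children if $s<r_\ell$ and $\y(x,s)\notin\mathcal N_\ell$. Otherwise it receives its ordinary children.

By Lemma \ref{children}(1), the chains along a branch concatenate to a sequence of marks in which each step is less than half of the preceding one. In particular, every branch through $\hb{x,s}$ converges to a point within $s/50$ of $x$. The balls $D(x,s/10)$ are nested along branches, and are disjoint within each generation.

Divide the mass of each node equally among its children. This defines a probability measure $\sigma$ on the set of limit points. By Lemma \ref{children}(2) and (3),
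\begin{equation}\label{mass}
\sigma(D(x,s/10))\leq(s/s_0)^\tau
\end{equation}
for each node $\hb{x,s}$ of the tree, and every sphere or hyperplane is $\sigma$-null. In particular, $\sigma$ has no atoms.

We claim that almost every branch is promoted infinitely often. This is clear in case (C). In cases (A) and (B), a branch that remains at level $b_\ell$ forever has all its late models in $\mathcal N_\ell$. By Lemma \ref{shadow}, its limit is fixed by $F\circ\phi$ for one of countably many $F\in\Gamma_1\Phi_\ell\Gamma_2$. In case (B), the fixed set of $F\circ\phi$ is countable. In case (A), $F\phi\neq1$ by \eqref{notphi}, so its fixed set in $\R^m$ lies in a sphere or a hyperplane. In both cases the fixed set is $\sigma$-null, and the claim follows.

Let $\hb{x_j,s_j}$ be a branch that is promoted infinitely often, and let $\xi$ be its limit. Since $R_\ell\to\infty$, Lemma \ref{diverge} gives $(\xi,\phi(\xi))\in\fB_2$. By \eqref{wait}, once the branch has reached level $b_{\ell+1}$ we have $s_{j+1}\geq s_j^{1+1/\ell}$. So $\log s_{j+1}/\log s_j\to1$.

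If $s_{j+1}/20\leq r<s_j/20$, then $D(\xi,r)\subset D(x_j,s_j/10)$. Thus \eqref{mass} gives
$$\liminf_{r\to0}\frac{\log\sigma(D(\xi,r))}{\log r}\geq\tau.$$
This holds for $\sigma$-almost every $\xi$. By the mass distribution principle, the set in Proposition \ref{graph} has Hausdorff dimension at least $\tau$. Now let $\tau\to m/2$.
\end{proof}

\begin{remark}
While a branch is at level $b_\ell$, the two rays stay in compact subsets of $V_1$ and $V_2$ that depend only on $\cK(b_\ell)$, $\kappa'_\ell$ and $\kappa''_\ell$. The numbers $r_\ell$ may be taken as small as we please. So for any function $\psi(t)\to\infty$, Proposition \ref{graph} remains true if we also require the trajectory to be within distance $\psi(t)$ of a base point at all large times $t$.
\end{remark}

\subsection{Upper bound of the Hausdorff dimension}
We use the height function method of \cite{EMM,KKLM}. For curves in products of surfaces, the bound on the Hausdorff dimension is contained in \cite{Khalil}.

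\begin{proposition}\label{upper}
For any $C^1$ submersions $\phi_1,\dots,\phi_k$, we have $\dim_P\fB(S)\leq d-m/2$.
\end{proposition}

\begin{proof}
The statement is local. So assume that $S$ is a small closed cube in $\R^d$ and that the $\phi_i$ take values in $\R^m$. Fix $0<\tau<m/2$. For a subcube $Q$ with center $z_Q$ and side $r$, put
$$F(Q)=\sum_{i=1}^kW_i(\phi_i(z_Q),r)^\tau.$$
Divide $Q$ into $M^d$ equal cubes $Q'$. We claim that
\begin{equation}\label{contract}
M^{-d}\sum_{Q'}F(Q')\leq CM^{-\tau}F(Q)+C_M,
\end{equation}
where $C$ does not depend on $M$, and neither constant depends on $Q$.

Since $\log W_i$ is Lipschitz, the $i$-th term on the left is comparable to the average of $W_i(\phi_i(z),r/M)^\tau$ over $z\in Q$. All the points $(\phi_i(z),r/M)$ are within hyperbolic distance $\log M+O(1)$ of $(\phi_i(z_Q),r)$. Therefore either this average is bounded in terms of $M$, or all these points, together with $(\phi_i(z_Q),r)$, lie in a single horoball $B\in\mathcal H_i$. In the second case $W_i=W_B$ at all of them.

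If $B$ is based at $\infty$, the average equals $M^{-\tau}W_B(\phi_i(z_Q),r)^\tau$. Let $B=\hb{p,s}$. As $\phi_i$ is a submersion, it pushes the normalized measure of $Q$ to a measure of density $\ll r^{-m}$, supported within distance $O(r)$ of $\phi_i(z_Q)$. Since $2\tau<m$, the average is at most
$$\Big(\frac{sr}{M}\Big)^\tau\frac{1}{|Q|}\int_Q\frac{dz}{|\phi_i(z)-p|^{2\tau}}\ll\Big(\frac{sr}{M}\Big)^\tau\big(|\phi_i(z_Q)-p|^2+r^2\big)^{-\tau}=M^{-\tau}W_B(\phi_i(z_Q),r)^\tau.$$
This proves \eqref{contract}.

Call $Q$ \emph{high} if $F(Q)\geq C_MM^\tau$. For a high cube, \eqref{contract} gives
$$\sum_{Q'}F(Q')\leq(C+1)M^{d-\tau}F(Q).$$
Subdivide $S$ repeatedly. For each $z\in\fB(S)$ there is $j_0$ such that all cubes of generation at least $j_0$ containing $z$ are high. Fix $j_0$, and recall that $F\geq1$. By iteration, the number of cubes of generation $j$ whose ancestors from generation $j_0$ onwards are all high is $\ll((C+1)M^{d-\tau})^j$.

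So $\fB(S)$ is a countable union of sets of upper box dimension at most $d-\tau+\log(C+1)/\log M$. Let $M\to\infty$, and then $\tau\to m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1), the quotients $V_i$ have a common finite cover to which all the rays lift as a single ray. So the trajectory diverges in the product exactly when its first component diverges in $V_1$. By Theorem \ref{GRthm}, this happens exactly when $\phi_1(z)$ is a cusp. The cusps are countable and dense, so $\fB(S)$ is a non-empty countable union of submanifolds of dimension $d-m$.

In case (2), Proposition \ref{graph}, Lemma \ref{reduction} and Proposition \ref{upper} give
$$d-\frac{n-1}{2}\leq\dim_H\fB(S)\leq\dim_P\fB(S)\leq d-\frac{n-1}{2}.\qedhere$$
\end{proof}

\end{document}
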